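\documentclass[12pt]{amsproc}
\usepackage{amssymb,amsthm,amsmath,booktabs,enumerate}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Set-wise intersecting perfect matchings]{On set-wise intersecting perfect matchings\\ and their long cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For all $n\ge 2t$, we determine the largest families of perfect matchings of $K_{2n}$ in which no two members form a cycle of length greater than $2(n-t)$. This proves Shirazi's conjecture on set-wise $t$-intersecting families for all $n$ and $t$, including the case of equality. The proof uses antidesigns and zonal polynomials to construct a matrix that takes the place of a design of index 1 in the perfect matching association scheme.
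\end{abstract}

\maketitle

\section{Introduction}

A family of perfect matchings of $K_{2n}$ in which any two members share an edge has at most $(2n-3)!!$ members, and a family of this size consists of all perfect matchings through one edge. This analogue of the Erd\H{o}s--Ko--Rado theorem is due to Meagher and Moura \cite{MM}. Lindzey \cite{Lindzey} showed that the bound still holds if one assumes only that no two members form a Hamilton cycle.

Shirazi \cite{Shirazi} calls two perfect matchings \emph{set-wise $t$-intersecting} if some $t$ edges of the first cover the same vertices as some $t$ edges of the second. Taking complements, we may assume $t\le n/2$. Given a set $S$ of $2t$ vertices, the perfect matchings with no edge leaving $S$ are pairwise set-wise $t$-intersecting. We call this family a \emph{$t$-star}. Shirazi \cite[Conjecture 1.1]{Shirazi} conjectured that for all $n\ge 2t$, the largest set-wise $t$-intersecting families are exactly the $t$-stars. She proved the bound for $t=2$ and proposed a weighted adjacency matrix for $t=3$. To our knowledge, the conjecture has remained open for every $t\ge3$.

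The notion goes back to Ellis \cite{Ellis}, who solved the corresponding problem for permutations when $n$ is large in terms of $t$. Much more is known about families whose members share $t$ \emph{edges}; see \cite{FMS} for perfect matchings, and \cite{EFP} and the recent complete intersection theorem \cite{KKLS} for permutations. Those results do not cover our problem, since for $t\ge2$ set-wise $t$-intersecting matchings can be edge-disjoint. We prove the conjecture under a weaker hypothesis, which for $t=1$ is Lindzey's.

\begin{Theorem}[Part of Theorem \ref{thm:main}]
Let $1\le t\le n/2$, and let $Y$ be a set of perfect matchings of $K_{2n}$ such that no union of two members contains a cycle of length greater than $2(n-t)$. Then
\[
|Y|\le (2t-1)!!\,(2n-2t-1)!!,
\]
with equality if and only if $Y$ is a $t$-star.
\end{Theorem}

Our starting point is the work of Bamberg and Klawuhn \cite{BK}. They use zonal polynomials to identify the eigenspaces that support a $t$-star, which they view as an \emph{antidesign}. From this they characterise the \emph{$(n-t,t)$-factorisations}, the sets that meet all $t$-stars in the same number of elements (the \emph{index}). A factorisation of index 1 would give Shirazi's bound by the clique--coclique inequality. However, they show that these often do not exist, for instance when $t=2$ and $3\nmid n$. We construct, for all $n$ and $t$, a non-negative matrix that satisfies the spectral conditions for such a factorisation.

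Replacing a missing design by a matrix is the method of Wilson \cite{Wilson}, as explained in \cite{GG}, and weighted matrices are also used in \cite{Ellis,EFP,FMS,Shirazi}. The difficulty here is to control every eigenvalue when $t$ is as large as $n/2$. We find combinations of relations whose eigenvalues are explicit products (Theorem \ref{thm:product}), starting from two identities of Okounkov and Olshanski \cite{OO}. In Section \ref{sec:families} we deduce the theorem above, a version for two families, and Shirazi's conjecture (Corollary \ref{cor:shirazi}). We also show that the $t$-stars are the smallest antidesigns of their kind (Corollary \ref{cor:smallest}).

\section{Preliminaries}

This section collects notation and elementary facts.

\subsection{Partitions}

We write $\lambda\vdash n$ for a partition of $n$, and $l(\lambda)$ for its number of parts. We identify $\lambda$ with its Young diagram, where the box $(r,s)$ lies in row $r$ and column $s$. The height of column $s$ is $\lambda'_s$.

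Put $(z)_k=z(z+1)\cdots(z+k-1)$ and $0!!=(-1)!!=1$. We will often use the numbers
\[
g_k=\frac{(2k-1)!!}{(2k)!!}=\frac{(1/2)_k}{k!},\qquad\text{for which}\quad \sum_{k\ge0}g_kx^k=(1-x)^{-1/2}.
\]

\subsection{Perfect matchings}

Let $\M$ be the set of perfect matchings of $K_{2n}$. For $0\le t\le n/2$, put
\[
\sigma_t=(2t-1)!!\,(2n-2t-1)!!\qquad\text{and}\qquad D_t=\frac{|\M|}{\sigma_t}=\frac{(2n-1)!!}{\sigma_t}.
\]
Thus a $t$-star has size $\sigma_t$, and an $(n-t,t)$-factorisation of index 1 would have size $D_t$.

The union of $m,m'\in\M$ is a disjoint union of even cycles, where a common edge counts as a cycle of length 2. If the lengths are $2\rho_1\ge2\rho_2\ge\cdots$, then the pair has \emph{type} $\rho\vdash n$. A perfect matching on $2k$ vertices forms a single cycle with exactly $(2k-2)!!$ perfect matchings.

Given two edges of $m$, there are two other ways to match their four vertices. The resulting perfect matchings are the two \emph{flips} of $m$ at these edges. So the flips of $m$ are the matchings of type $(2,1,\ldots,1)$ with $m$. We need three facts.
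\begin{enumerate}
\item[(F1)] If the two edges lie on different cycles of $m\cup m'$, then either flip merges these cycles into one.
\item[(F2)] If they lie on the same cycle of $m\cup m'$, then exactly one of the two flips keeps the vertices of this cycle on a single cycle.
\item[(F3)] Any two perfect matchings on the same vertex set are joined by a sequence of flips.
\end{enumerate}
For (F1) and (F2), delete the two edges and rejoin the two paths that remain. For (F3), note that if $m\ne m'$, then some flip of $m$ shares more edges with $m'$ than $m$ does.

\section{The Association Scheme and Zonal Polynomials}

\subsection{The perfect matching association scheme}

Background on this scheme can be found in \cite[\S3]{BK} and \cite[Ch.~VII.2]{Mac}. For $\rho\vdash n$, let $A_\rho$ be the zero-one matrix indexed by $\M$ that records the pairs of type $\rho$. These symmetric matrices commute. Their common eigenspaces $V_\lambda$ are mutually orthogonal and are indexed by the partitions $\lambda\vdash n$, where $V_\lambda$ affords the character $\chi^{2\lambda}$ of $S_{2n}$. The space $V_{(n)}$ is spanned by the all-ones vector $\one$.

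Let $E_\lambda$ be the orthogonal projection onto $V_\lambda$, and let $P_\rho(\lambda)$ be the eigenvalue of $A_\rho$ on $V_\lambda$. We write $\one_Y$ for the characteristic vector of $Y\subseteq\M$. The \emph{dual degree set} of $Y$ consists of those $\lambda\ne(n)$ with $E_\lambda\one_Y\ne0$.

\subsection{Zonal polynomials}

The eigenvalues are the coefficients of the zonal polynomials in the basis of power sums:
\begin{equation}\label{eq:zonal}
Z_\lambda=\sum_{\rho\vdash n}P_\rho(\lambda)\,p_\rho .
\end{equation}
Moreover, $Z_\lambda$ is the Jack symmetric function with parameter $\alpha=2$, and its value at $N$ variables equal to 1 is
\begin{equation}\label{eq:content}
Z_\lambda(1^N)=\prod_{(r,s)\in\lambda}(N+2s-r-1).
\end{equation}
For these facts, see \cite[Ch.~VII.2]{Mac}. The next theorem combines the binomial formula for Jack polynomials with the generating function for the one-row shifted Jack polynomials. In the notation of \cite{OO}, we take $\theta=1/2$ and $\gamma_k=g_k^*(\lambda;\theta)$.

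\begin{Theorem}[{\cite[\S2]{OO}}]\label{thm:OO}
For every partition $\lambda$ there are numbers $\gamma_0,\ldots,\gamma_{\lambda_1}$ such that
\begin{equation}\label{eq:binomial}
\frac{Z_\lambda(x,1^{N-1})}{Z_\lambda(1^N)}=\sum_{k=0}^{\lambda_1}\gamma_k\,\frac{(x-1)^k}{(N/2)_k}
\end{equation}
for all integers $N\ge l(\lambda)$, and such that, as rational functions of $u$,
\begin{equation}\label{eq:generating}
\sum_{k=0}^{\lambda_1}\frac{\gamma_k}{u(u-1)\cdots(u-k+1)}
=\prod_{(r,s)\in\lambda}\frac{2u-2s+r+2}{2u-2s+r+1}
=\prod_{s=1}^{\lambda_1}\frac{2u-2s+2+\lambda'_s}{2u-2s+2}.
\end{equation}
\end{Theorem}

\subsection{Eigenvalues for long cycles}

For $0\le k<n$, let $L_k$ be the matrix whose $(m,m')$-entry is the number of cycles of length $2(n-k)$ in $m\cup m'$. It is a linear combination of the $A_\rho$. For $1\le j\le n/2$, define
\[
M_j=\frac1{g_{j-1}}\sum_{k=0}^{j-1}g_{j-1-k}\,L_k .
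\]
For any partition $\lambda$ with at least two parts, not necessarily of $n$, put
\[
\kappa_\lambda=\prod_{\substack{(r,s)\in\lambda\\ (r,s)\ne(2,1)}}(2s-r),\qquad
R_j(\lambda)=\prod_{s=1}^{\lambda_1}\frac{2j-2s-1+\lambda'_s}{2j-2s-1},\qquad
\xi_j(\lambda)=\kappa_\lambda R_j(\lambda).
\]

\begin{Theorem}\label{thm:product}
Let $1\le j\le n/2$. For $\lambda\ne(n)$, the eigenvalue of $M_j$ on $V_\lambda$ is $\xi_j(\lambda)$. The eigenvalue on $V_{(n)}$ is
\[
d_j=\frac{(2n-2j)!!\,(2n-1)!!}{g_{j-1}\,(2n-2j+1)!!}.
\]
\end{Theorem}

\begin{proof}
Put $i=j-1$. Let $\lambda\ne(n)$, and let $\eta_k$ be the eigenvalue of $L_k$ on $V_\lambda$. By \eqref{eq:zonal}, \eqref{eq:content} and \eqref{eq:binomial},
\[
\sum_{\rho\vdash n}P_\rho(\lambda)\prod_{h=1}^{l(\rho)}(x^{\rho_h}+N-1)
=\prod_{(r,s)\in\lambda}(N+2s-r-1)\cdot\sum_k\gamma_k\frac{(x-1)^k}{(N/2)_k}.
\]
This holds for infinitely many $N$, so it is an identity of rational functions in $N$. We differentiate at $N=1$. On the left, the derivative of the product is $\sum_h x^{n-\rho_h}$. On the right, the box $(2,1)$ contributes the factor $N-1$. Hence
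\begin{equation}\label{eq:derivative}
\sum_{k=0}^{n-1}\eta_kx^k=\kappa_\lambda\sum_k\gamma_k\frac{(x-1)^k}{(1/2)_k}.
\end{equation}
Put $u=i-1/2$. Splitting the product $(1/2-k)_{i+k}$ in two ways gives
\[
(1/2-k)_i\cdot u(u-1)\cdots(u-k+1)=(-1)^k(1/2)_k\,(1/2)_i .
\]
So the coefficient of $x^i$ in $(x-1)^k(1-x)^{-1/2}$ is
\[
(-1)^k\frac{(1/2-k)_i}{i!}=\frac{g_i\,(1/2)_k}{u(u-1)\cdots(u-k+1)}.
\]
Multiply \eqref{eq:derivative} by $(1-x)^{-1/2}$ and compare the coefficients of $x^i$. Since $2u+2=2j-1$, equation \eqref{eq:generating} gives $\sum_{k\le i}g_{i-k}\eta_k=g_i\kappa_\lambda R_j(\lambda)$. This is the first claim.

The row sum of $L_k$ is
\[
\binom nk(2k-1)!!\,(2n-2k-2)!!=2^{n-1}n!\,\frac{g_k}{n-k}.
\]
We also have the partial fraction expansion
\[
\frac{(z-\frac12)(z-\frac32)\cdots(z-i+\frac12)}{z(z-1)\cdots(z-i)}=\sum_{k=0}^i\frac{g_kg_{i-k}}{z-k},
\]
because the left side vanishes at infinity and has residue $g_kg_{i-k}$ at $z=k$. Setting $z=n$ shows that the row sum of $M_j$ is $d_j$.
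\end{proof}

If $\lambda_4\ge2$, then the box $(4,2)$ gives $\kappa_\lambda=0$. For the other partitions we need the sign of $R_j(\lambda)$.

\begin{Lemma}\label{lem:signs}
Let $\lambda$ have at least two parts and $\lambda_4\le1$, and let $j\ge1$. Then $R_j(\lambda)$ is negative if $\lambda_3\le j\le\lambda_2$, positive if $j>\lambda_1$, and zero otherwise.
\end{Lemma}

\begin{proof}
If $j<\lambda_3$, then $\lambda'_{j+1}=3$ and the factor with $s=j+1$ vanishes. If $\lambda_2<j\le\lambda_1$, then $\lambda'_j=1$ and the factor with $s=j$ vanishes. The factors with $s<j$ are always positive, which settles the case $j>\lambda_1$. Finally, let $\lambda_3\le j\le\lambda_2$. The factor with $s=j$ is $1-\lambda'_j<0$. For $s>j$ we have $\lambda'_s\le2$, so the numerator and the denominator are both negative.
\end{proof}

\section{Intersecting families}\label{sec:families}

Throughout this section, $1\le t\le n/2$.

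\begin{Definition}
Two perfect matchings are \emph{$t$-close} if every cycle in their union has length at most $2(n-t)$.
\end{Definition}

Set-wise $t$-intersecting matchings are $t$-close, because each cycle of their union lies in the common set of $2t$ vertices or in its complement. The converse fails. For example, a pair of type $(2,2,2)$ is $3$-close but not set-wise $3$-intersecting. The aim of this section is the following result.

\begin{Theorem}\label{thm:main}
Let $Y,Y'\subseteq\M$, and suppose that every member of $Y$ is $t$-close to every member of $Y'$. Then
\[
|Y|\,|Y'|\le\sigma_t^2 .
\]
If $Y=Y'$ or $n\ne3$, then equality holds if and only if $Y$ and $Y'$ are the same $t$-star.
\end{Theorem}

We will use the matrix
\[
W_t=\sum_{j=1}^tw_jM_j,\qquad\text{where}\quad
w_j=\frac{2n-4j+2}{(2j-1)\,(2j-2)!!\,(2n-2j)!!}>0 .
\]
Its $(m,m')$-entry is zero if $m$ and $m'$ are $t$-close, and positive otherwise. The weights are chosen so that
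\[
w_jd_j=\frac{(2n-4j+2)\,(2n-1)!!}{(2j-1)!!\,(2n-2j+1)!!}=D_j-D_{j-1}.
\]
Since $D_0=1$, the row sum of $W_t$ is $D_t-1$. By Theorem \ref{thm:product}, its eigenvalue on $V_\lambda$ for $\lambda\ne(n)$ is
\[
\theta_t(\lambda)=\sum_{j=1}^tw_j\,\xi_j(\lambda).
\]

\subsection{Antidesigns}

Bamberg and Klawuhn \cite[\S4.1]{BK} prove that the perfect matchings refining a set partition of shape $2\mu$ have dual degree set equal to the set of all $\lambda\ne(n)$ that dominate $\mu$. For $\mu=(n-t,t)$ this reads as follows.

\begin{Theorem}[{\cite[\S4.1]{BK}}]\label{thm:antidesign}
The dual degree set of a $t$-star is $\{(n-b,b):1\le b\le t\}$.
\end{Theorem}

This lets us find the eigenvalues on these spaces without evaluating any sum.

\begin{Lemma}\label{lem:tworows}
Let $1\le b\le n/2$.
\begin{enumerate}[(i)]
\item For $1\le j\le n/2$, the number $\xi_j(n-b,b)$ is negative if $j\le b$ and zero if $j>b$.
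\item We have $\sum_{j=1}^bw_j\,|\xi_j(n-b,b)|=1$.
\item We have $\theta_t(n-b,b)=-1$ if $b\le t$, and $-1<\theta_t(n-b,b)<0$ if $b>t$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Part (i) follows from Lemma \ref{lem:signs}, since $\kappa_{(n-b,b)}>0$ and $j\le n-b$.

For (ii), we show by induction on $t$ that $\theta_t(n-t,t)=-1$. Let $A$ be a $t$-star. By Theorem \ref{thm:antidesign},
\[
\one_A=D_t^{-1}\one+v_1+\cdots+v_t,\qquad 0\ne v_b\in V_{(n-b,b)},
\]
and so $\sum_b\|v_b\|^2=\sigma_t(D_t-1)/D_t$. Any two members of $A$ are $t$-close, and therefore
\[
0=\one_A^\top W_t\one_A=\frac{\sigma_t(D_t-1)}{D_t}+\sum_{b=1}^t\theta_t(n-b,b)\|v_b\|^2
=\sum_{b=1}^t\bigl(1+\theta_t(n-b,b)\bigr)\|v_b\|^2 .
\]
For $b<t$, part (i) and the induction hypothesis give $\theta_t(n-b,b)=\theta_b(n-b,b)=-1$. As $v_t\ne0$, we obtain $\theta_t(n-t,t)=-1$. Part (iii) follows from (i) and (ii).
\end{proof}

\subsection{The remaining eigenvalues}

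\begin{Lemma}\label{lem:rest}
Let $\lambda\vdash n$ have at least three parts. Then $|\theta_t(\lambda)|<1$, except that $\theta_1(1,1,1)=1$ when $n=3$.
\end{Lemma}

\begin{proof}
For $n=3$ we have $w_1=1/2$ and $\xi_1(1,1,1)=2$. So let $n\ge4$. We may assume that $\lambda_4\le1$, since otherwise $\theta_t(\lambda)=0$. Write $a,b,c$ for the first three parts of $\lambda$, and put $l=l(\lambda)$. Then
\[
n=a+b+c+l-3\qquad\text{and}\qquad|\kappa_\lambda|=(2a-1)!!\,(2b-2)!!\,(2c-3)!!\,(l-2)!.
\]
By Lemma \ref{lem:signs}, we have $\theta_t(\lambda)=\pm(\Sigma_1-\Sigma_2)$, where
\[
\Sigma_1=\sum_{c\le j\le\min(b,t)}w_j|\xi_j(\lambda)|\qquad\text{and}\qquad
\Sigma_2=\sum_{a<j\le t}w_j|\xi_j(\lambda)| .
\]
It suffices to show that each sum is less than 1. In both sums $j\ge c$, and hence
\begin{equation}\label{eq:thirdrow}
(2c-3)!!\prod_{s=2}^c\frac{2j-2s+2}{2j-2s+1}\le(2c-2)!!.
\end{equation}
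Indeed, the left side is non-increasing for $j\ge c$, and equality holds at $j=c$.

\smallskip
\emph{The first sum.} Let $c\le j\le b$. Both $\lambda$ and $(n-b,b)$ arise from $(a,b)$ by adding $h=(l-2)+(c-1)$ boxes. By \eqref{eq:thirdrow},
\[
\frac{|\xi_j(\lambda)|}{|\xi_j(a,b)|}
=(l-2)!\,\frac{2j-3+l}{2j-1}\cdot(2c-3)!!\prod_{s=2}^c\frac{2j-2s+2}{2j-2s+1}
\le(l-1)!\,2^{c-1}(c-1)! .
\]
Since $l-1\le2^{l-2}$ and $(l-2)!\,(c-1)!\le h!$, this is at most $2^hh!$, and strictly less if $l\ge4$. On the other hand, $1\le j\le a$ gives
\[
\frac{|\xi_j(n-b,b)|}{|\xi_j(a,b)|}
=\prod_{s=a+1}^{a+h}\frac{(2s-1)(2s-2j)}{2s-2j+1}
\ge\prod_{s=a+1}^{a+h}(2s-2j)\ge2^hh!,
\]
with equality throughout only if $j=a=1$. As $n\ge4$, we have $l\ge4$ or $a\ge2$. Therefore $|\xi_j(\lambda)|<|\xi_j(n-b,b)|$, and Lemma \ref{lem:tworows}(ii) yields $\Sigma_1<1$.

\smallskip
\emph{The second sum.} Let $a<j\le t$, so that $j\ge2$ and $2a\le n-2$. We have
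\[
R_j(\lambda)\le\frac{2j-3+l}{2j-3}\cdot\prod_{s=2}^a\frac{2j-2s+1}{2j-2s-1}\cdot\prod_{s=2}^c\frac{2j-2s+2}{2j-2s+1}.
\]
The middle product equals $(2j-3)/(2j-2a-1)$, which is at most $2j-3$. Using \eqref{eq:thirdrow} and $l\le n$, we find
\[
|\xi_j(\lambda)|\le(n+2j-3)\,\Pi,\qquad\text{where}\quad\Pi=(2a-1)!!\,(2b-2)!!\,(2c-2)!!\,(l-2)! .
\]
We claim that $\Pi\le(n-2)!$. The number $\Pi$ is the product of the $n-2$ entries of the list
\[
3,5,\ldots,2a-1;\qquad2,4,\ldots,2b-2;\qquad2,4,\ldots,2c-2;\qquad1,2,\ldots,l-2 .
\]
Put $q=\max(2b-1,l-2)$. Each of $1,\ldots,q$ occurs in the list. The entries greater than $q$ all come from the first group, so they are distinct and at most $n-2$. Thus every repeated entry is at most $q$, while every element of $\{1,\ldots,n-2\}$ missing from the list exceeds $q$. Replacing the surplus copies by the missing elements proves the claim.

It follows that
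\begin{align*}
w_j|\xi_j(\lambda)|
&\le\frac{(n-2j+1)(n+2j-3)\,(n-2)!}{2^{n-2}\,(2j-1)\,(j-1)!\,(n-j)!}\\
&=\frac1{2^{n-2}}\left[\binom nj-\binom n{j-1}\right]\cdot\frac{j(n+2j-3)}{n(2j-1)}\cdot\frac{n-j+1}{n-1}.
\end{align*}
The last two fractions are at most 1, because $n\ge2j$ and $j\ge2$. Summing over $2\le j\le n/2$ gives
\[
\Sigma_2\le\frac1{2^{n-2}}\left[\binom n{\lfloor n/2\rfloor}-n\right].
\]
For $n=4,\ldots,9$, the bracket equals $2,5,14,28,62,117$, which is less than $2^{n-2}$ in each case. Moreover $\binom{10}5=252<2^8$, and $\binom n{\lfloor n/2\rfloor}$ at most doubles when $n$ increases by 1. Hence $\Sigma_2<1$ for all $n\ge4$.
\end{proof}

\subsection{The extremal families}

\begin{Lemma}\label{lem:equality}
Let $Y$ be a set of $\sigma_t$ pairwise $t$-close perfect matchings whose dual degree set is contained in $\{(n-b,b):1\le b\le t\}$. Then $Y$ is a $t$-star.
\end{Lemma}

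\begin{proof}
Fix $m\in Y$, and put $e_b=(E_{(n-b,b)}\one_Y)(m)$ for $0\le b\le t$. Then $e_0=1/D_t$. For $1\le j\le t$ we have $(M_j\one_Y)(m)=0$. By Lemma \ref{lem:tworows}(i), this says that
\[
d_je_0+\sum_{b=j}^t\xi_j(n-b,b)\,e_b=0 .
\]
This system is triangular with non-zero diagonal, so $e_1,\ldots,e_t$ depend only on $n$ and $t$. The same is then true of $(A_\rho\one_Y)(m)=\sum_bP_\rho(n-b,b)\,e_b$ for every $\rho$. A $t$-star satisfies the hypotheses of the lemma, so we can read these numbers off a $t$-star. We conclude that for every $m\in Y$,
\begin{enumerate}[(a)]
\item exactly $2\binom t2+2\binom{n-t}2$ flips of $m$ lie in $Y$;
\item exactly $(2t-2)!!\,(2n-2t-2)!!$ members of $Y$ have type $(n-t,t)$ with $m$.
\end{enumerate}

Call the matchings in (b) the \emph{partners} of $m$. Let $m'$ be a partner, and let $Q$ be the partition of the vertices given by the two cycles of $m\cup m'$. By (F1), a flip of $m$ at edges in different parts of $Q$ forms a Hamilton cycle with $m'$, so it is not in $Y$. By (a), all flips of $m$ at edges in the same part are in $Y$. This describes $Q$ in terms of $m$ and $Y$ alone, so we may write $Q=Q(m)$. By symmetry, $Q(m')=Q(m)$ for every partner $m'$. Furthermore, the count in (b) shows that \emph{every} matching that forms a single cycle with $m$ on each part of $Q(m)$ is a partner of $m$.

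Now let $\widetilde m\in Y$ be a flip of $m$ at two edges in the same part of $Q(m)$, and let $\{x,y\}$ be one of these edges. Take a partner $m'$ of $m$. By (F2), one of the two flips at these edges forms a single cycle with $m'$ on each part of $Q(m)$. The transposition $(x\,y)$ fixes $m$ and $Q(m)$, so it permutes the partners of $m$, and it interchanges the two flips. After applying it to $m'$ if necessary, we may assume that the flip in question is $\widetilde m$. Then $m'$ is also a partner of $\widetilde m$, and $Q(\widetilde m)=Q(m')=Q(m)$.

By (F3), applied to each part in turn, $Y$ contains every perfect matching that refines $Q(m)$. These form a $t$-star, and $|Y|=\sigma_t$ shows that $Y$ is this star.
\end{proof}

The rest is the ratio bound of Delsarte and Hoffman, in the form for two sets used in \cite{EFP}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $Y$ and $Y'$ are non-empty. Let $y=|Y|/|\M|$ and $y'=|Y'|/|\M|$, and put $v=\one_Y-y\one$ and $v'=\one_{Y'}-y'\one$. By Lemmas \ref{lem:tworows} and \ref{lem:rest}, the matrix $W_t$ has norm 1 on $\one^\perp$. Since $\one_Y^\top W_t\one_{Y'}=0$,
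\begin{equation}\label{eq:ratio}
(D_t-1)\,yy'\,|\M|=-v^\top W_tv'\le\|v\|\,\|v'\|=|\M|\sqrt{y(1-y)\,y'(1-y')}.
\end{equation}
Therefore
\[
(D_t-1)\sqrt{yy'}\le\sqrt{(1-y)(1-y')}\le1-\sqrt{yy'}.
\]
So $\sqrt{yy'}\le1/D_t$, which is the bound. It is attained when $Y=Y'$ is a $t$-star.

Suppose that equality holds. Then $y=y'=1/D_t$, and equality in \eqref{eq:ratio} forces $W_tv'=-v$. In particular, $\|W_tv'\|=\|v'\|$. If $n\ne3$, then $-1$ is the only eigenvalue of modulus 1 on $\one^\perp$. In that case $W_tv'=-v'$, so $v=v'$ and $Y=Y'$. Thus, under either hypothesis of the theorem, $Y=Y'$ and $W_tv=-v$. By Lemmas \ref{lem:tworows} and \ref{lem:rest}, the eigenspace for $-1$ is the sum of the $V_{(n-b,b)}$ with $1\le b\le t$. Lemma \ref{lem:equality} now shows that $Y$ is a $t$-star.
\end{proof}

Since set-wise $t$-intersecting matchings are $t$-close, we obtain Shirazi's conjecture.

\begin{Corollary}\label{cor:shirazi}
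For all $n\ge2t$, a set-wise $t$-intersecting family of perfect matchings of $K_{2n}$ has at most $(2t-1)!!\,(2n-2t-1)!!$ members. Equality holds if and only if the family is a $t$-star.
\end{Corollary}

The non-negativity of $W_t$ also gives a lower bound for antidesigns.

\begin{Corollary}\label{cor:smallest}
Let $Y\subseteq\M$ be non-empty, with dual degree set contained in $\{(n-b,b):1\le b\le t\}$. Then $|Y|\ge\sigma_t$, with equality if and only if $Y$ is a $t$-star.
\end{Corollary}

\begin{proof}
By Lemma \ref{lem:tworows}(iii), we have $(I+W_t)\one_Y=(|Y|/\sigma_t)\one$. Evaluating at $m\in Y$ gives $|Y|/\sigma_t=1+(W_t\one_Y)(m)\ge1$. If equality holds, then the members of $Y$ are pairwise $t$-close, and Lemma \ref{lem:equality} applies.
\end{proof}

\begin{Remark}
Let $a_\rho$ be the sum of the entries of type $\rho$ in a row of $I+W_t$. These numbers are non-negative, they sum to $D_t$, and $a_{(1,\ldots,1)}=1$. If we regard them as an inner distribution, then the dual distribution is non-negative and vanishes exactly at the partitions $(n-b,b)$ with $1\le b\le t$. By the main theorem of \cite{BK}, vanishing at these partitions characterises $(n-t,t)$-factorisations. So Delsarte's linear programming conditions never exclude such a factorisation of index 1, even when the divisibility conditions of \cite{BK} do.
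\end{Remark}

\section{Examples for small $n$}

The exception $n=3$ in Theorem \ref{thm:main} is needed. Identify the six perfect matchings of a subgraph $K_{3,3}$ of $K_6$ with the elements of $S_3$. Let $Y$ consist of the even permutations and $Y'$ of the odd ones. Each member of $Y$ shares an edge with each member of $Y'$, and $|Y|\,|Y'|=9=\sigma_1^2$, but neither set is a star.

For $t=2$ we have
\[
W_2=\frac{n\,L_0+(2n-6)\,L_1}{3\,(2n-4)!!},
\]
which is the matrix found by Shirazi \cite{Shirazi}. The first case with $t\ge3$ is $n=6$, where
\[
W_3=\tfrac1{160}L_0+\tfrac{19}{2880}L_1+\tfrac1{360}L_2 .
\]
Its spectrum is given in Table \ref{table:six}; as a check, the eigenvalues sum to zero when counted with multiplicity. Here $D_3=231/5$ is not an integer, so there is no $(3,3)$-factorisation of index 1. The matrix nevertheless gives the sharp bound $10395/D_3=225$.

\begin{table}[ht]
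\begin{tabular}{lrr@{\qquad\qquad}lrr}
\toprule
$\lambda$ & $\dim V_\lambda$ & Eigenvalue & $\lambda$ & $\dim V_\lambda$ & Eigenvalue\\
\midrule
$(6)$ & 1 & $226/5$ & $(3,1,1,1)$ & 1925 & $-1/8$\\
$(5,1)$ & 54 & $-1$ & $(2,2,2)$ & 462 & $3/40$\\
$(4,2)$ & 275 & $-1$ & $(2,2,1,1)$ & 2640 & $-1/10$\\
$(3,3)$ & 132 & $-1$ & $(2,1,1,1,1)$ & 1485 & $1/40$\\
$(4,1,1)$ & 616 & $1/4$ & $(1,1,1,1,1,1)$ & 132 & $1/5$\\
$(3,2,1)$ & 2673 & $1/4$ & & &\\
\bottomrule
\end{tabular}
\vspace{1ex}
\caption{The spectrum of $W_3$ for $n=6$.}\label{table:six}
\end{table}

\section{Open questions}

We close with three questions that our method does not answer.
\begin{enumerate}
\item How large can a set-wise $t$-intersecting family be if it is not contained in a $t$-star?
\item Let $s<n/2$, and write $n=ks+r$ with $0\le r<s$. Suppose that no two members of $Y\subseteq\M$ form a cycle of length greater than $2s$. Is $|Y|\le((2s-1)!!)^k\,(2r-1)!!$? Theorem \ref{thm:main} gives this bound for $n/2\le s<n$.
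\item For which partitions $\mu$ with at least three parts can Delsarte's conditions for a $\mu$-factorisation of index 1, in the sense of \cite{BK}, be satisfied?
\end{enumerate}

\end{document}
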